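# The path density of a gradient field: a disproof, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Genovese, Perone-Pacifico, Verdinelli and Wasserman [1] states that their path density estimator converges uniformly over all regular points, at rate $n^{-1/4}$ up to logarithms. This statement is false: the uniform error is infinite for every admissible density and every sample. We give a short, elementary proof of a corrected theorem. On compact sets that avoid the critical points and the ascent curves issuing from saddles, the estimator attains the rate $(\log n/n)^{2/9}$. Under the original assumptions on the density, no estimator improves the exponent $2/9$.

## 1. Setting and results

### 1.1 The published claim

Let $g$ be a bounded $C^4$ probability density on $\mathbb R^2$, with law $\mu$. Let $U$ be a closed disc such that $\nabla g$ points strictly into $U$ along $\partial U$, and suppose the critical points in $U$ are nondegenerate. This is what we use of the hypotheses of [1], with $U$ as their set $U_0$. We read their smoothness index as an integer, and the normal in their Assumption 3 as pointing inward, as their Gaussian examples require.

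For $f\in C^2$, let $P_f(y)$ be the forward orbit of $y$ under $\nabla f$, and put
$$V_f(A)=\{y\in U: P_f(y)\cap A\ne\emptyset\}.$$
With $B(x,r)$ the open disc, the *path density* is
$$p(x)=\lim_{r\to0}\frac{\mu(V_g(B(x,r)))}{r}.\tag{1}$$

Let $X_1,\dots,X_n$ be independent with law $\mu$ and empirical measure $\mu_n$. For bandwidths $h=h_n$ and $\nu=\nu_n$, put $k_h=h^{-2}k(\cdot/h)$ and
$$\hat g=\frac1n\sum_i k_h(\cdot-X_i),\qquad
\hat p(x)=\frac1{n\nu}\sum_{i:\,X_i\in U}K\!\left(\frac{\operatorname{dist}(x,P_{\hat g}(X_i))}{\nu}\right).$$
The restriction $X_i\in U$ is not written in [1]. We include it because their definition (1) counts only starting points in $U$.

Theorem 3 of [1] asserts, under conditions on the kernels and bandwidths, that
$$\sup_{x:\,\nabla g(x)\neq0}|\hat p(x)-p(x)|
=O_P\!\left(\sqrt{\frac{\log(1/h)}{nh^4}}+\sqrt{\frac{\log n}{n\nu}}+\nu+h^2\right).\tag{2}$$
Their Corollary 1 deduces the rate $n^{-1/4}\sqrt{\log n}$.

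### 1.2 What is new

**Statement (2) cannot be proved at full strength, because it is false.**

**Theorem 1.**

(a) For every $g$ as above, $p$ is unbounded on the regular points near each local maximum in $U$. This holds even with $\liminf$ in (1). Hence, for every bounded $K$, the left side of (2) is infinite for every sample and all bandwidths.

(b) For a suitable mixture of two Gaussians, $p=\infty$ at every regular point of the ascent curves joining the saddle to the modes.

For $x\in\operatorname{int}U$, consider the *descent* from $x$, the solution of $\gamma'=-\nabla g(\gamma)$ with $\gamma(0)=x$. If $x$ is regular, the descent reaches $\partial U$, converges to a local minimum, or converges to a saddle. Call a regular point $x$ **good** in the first two cases. Thus we exclude only finitely many points and two curves per saddle.

For the positive result we assume the following about the kernels. Gaussian kernels qualify.

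- $K:[0,\infty)\to[0,\infty)$ is nonincreasing and Lipschitz, with $\int K=1$ and $\int sK(s)\,ds<\infty$.
- $k\in C^4(\mathbb R^2)$ is even and has integral $1$. Its derivatives of orders $0$ to $4$ are $O((1+|w|)^{-6})$.

**Theorem 2.** The good points form an open set, on which the limit (1) exists and is locally Lipschitz. Suppose $h,\nu\to0$, $nh^6/\log n\to\infty$ and $n^2\nu^3\ge1$. Then for every compact set $S$ of good points, almost surely,
$$\sup_{S}|\hat p-p|=O\!\left(\sqrt{\frac{\log n}{nh^5}}+h^2+\nu+(n^2\nu^3)^{-1/5}\right).\tag{3}$$
In particular, $h=(\log n/n)^{1/9}$ and $\nu=h^2$ give the rate $(\log n/n)^{2/9}$.

The last term of (3) can be dropped when $\nu^3\ge h^8$, since
$$(n^2h^8)^{-1/5}=\big((nh^5)^{-1/2}\big)^{4/5}(h^2)^{1/5}.$$
This covers the bandwidths recommended in [1]. If also $nh^9\ge\log n$, the bound (2) holds verbatim on $S$. In general, however, the change from $h^4$ to $h^5$ is forced.

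**Theorem 3.** Let $U$ be a disc of radius at least $4$ about the origin, and let $x_0=(1,0)$. For every sequence of estimators $T_n$ there is a density satisfying the assumptions of [1], for which $x_0$ is good and, with a constant $c>0$,
$$\limsup_{n\to\infty}\ \mathbb P\big(|T_n-p(x_0)|\ge c\,n^{-2/9}(\log n)^{-2}\big)\ge\tfrac12 .$$

So Corollary 1 of [1] fails even at a single good point, whatever estimator is used.

Theorem 2 also differs from (2) in three ways that I do not claim are necessary. The kernel $k$ is smoother, the bandwidth range is narrower, and $(n^2\nu^3)^{-1/5}$ replaces $\sqrt{\log n/(n\nu)}$. The remark in Section 5 recovers the latter term under sample splitting.

### 1.3 Earlier work and credit

I know of no other proof or correction of (2). The argument in [1] relies on the boundedness of $p$ away from the set of maxima, which Theorem 1 refutes. Also, the Taylor expansion proving their Theorem 7 omits the powers of $1/\nu$.

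That argument uses Morse charts, Stokes' theorem, epicycloids, a VC bound and Talagrand's inequality. Ours uses Liouville's formula, Gronwall's inequality, Bernstein's inequality and winding numbers. It uses no result of [1].

Several ideas come from earlier work.

- Replacing a disc by a transversal, and writing $K$ as a mixture of indicators, are ideas of [1].
- Our formula for $p$ is a weighted form of the specific catchment area of hydrology [2, 3]. A less explicit form is Theorem 6(4c) of [1].
- Individual integral curves are estimated in [4, 5, 6, 7]. The gain of $\sqrt h$ from integrating kernel noise along a curve appears in [4, 6, 7].
- Lemma 7 is Dudley's entropy argument for sets with smooth boundaries [8].
- Theorem 3 uses Le Cam's two-point method.

## 2. Proof of Theorem 1(a)

The maximum of $g$ over $U$ is interior, so a local maximum $x^*$ exists. By nondegeneracy, any such point is the centre of a disc $D\subset U$ on which $\nabla g(y)\cdot(y-x^*)\le-\kappa|y-x^*|^2$, with $\kappa>0$. All ascent paths from $D$ converge to $x^*$, and $D\setminus\{x^*\}$ consists of regular points.

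Put $c=\mu(D)/2>0$. For small $\rho$, the circle $A_0$ of radius $\rho$ about $x^*$ satisfies $\mu(V_g(A_0))\ge c$.

The set function $A\mapsto\mu(V_g(A))$ is subadditive. Repeated bisection therefore gives nested closed arcs $A_j$ of length $\ell_j=2\pi\rho\,2^{-j}$ with $\mu(V_g(A_j))\ge c\,2^{-j}$. Let $x$ be their common point. If $\ell_j<r\le2\ell_j$, then $A_j\subset B(x,r)$. Hence
$$\liminf_{r\to0}\frac{\mu(V_g(B(x,r)))}{r}\ge\frac{c}{4\pi\rho}.$$
Here $\rho$ is arbitrarily small, whereas $\hat p\le(\sup K)/\nu$ everywhere. ∎

The proof is unchanged if the restriction to $U$ is dropped from $p$, from $\hat p$, or from both. For the standard Gaussian with $U=\overline B(0,R)$, the paths are radial and one finds directly
$$p(x)=\frac{e^{-|x|^2/2}-e^{-R^2/2}}{\pi|x|}\qquad(0<|x|<R).$$

## 3. Two lemmas on flows

We write $\lesssim$ for inequality up to a constant depending only on $g,U,S,k,K$, and $\|\cdot\|$ for the supremum norm on $U$. A $C^2$ function $f$ is *near* $g$ if $\|f-g\|_{C^2(U)}\le\eta$, where $\eta>0$ is a sufficiently small constant. Then $\nabla f$ also points into $U$ along $\partial U$.

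Let $\gamma$ be the descent of $f$ from $y$, run until the time $\tau\le\infty$ at which it reaches $\partial U$. Put
$$v(t)=|\gamma'(t)|,\qquad J(t)=\exp\Big(-\int_0^t\Delta f(\gamma(s))\,ds\Big),\qquad u_f(y)=\int_0^\tau g(\gamma(t))J(t)\,dt .$$
By Liouville's formula, $J(t)$ is the Jacobian determinant of the descending flow at time $t$.

**Lemma 4 (a disc can be replaced by a segment).** Let $S\subset\operatorname{int}U$ be a compact set of regular points. There are $r_0,C>0$ such that the following holds for $x\in S$, $f$ near $g$ and $r\le r_0$. Take orthonormal coordinates with origin $x$ and first axis along $\nabla f(x)$, and put $\sigma_r=\{0\}\times(-r,r)$. Then each orbit of $\nabla f$ meets $\overline{\sigma_r}$ at most once, and
$$V_f(\sigma_r)\subset V_f(B(x,r))\subset V_f(\sigma_{r+Cr^2})\cup B(x,3r),\tag{4}$$
$$\mu(V_f(\sigma_r))=\int_{-r}^r (u_f\,\partial_1f)(0,s)\,ds.\tag{5}$$

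*Proof.* On a disc $B(0,\rho)\subset U$ of fixed radius we have $\partial_1f\ge c>0$ and $|\partial_2f(w)|/\partial_1f(w)\le C_1|w|\le1$. In this disc, orbits are graphs over the first axis, traversed from left to right.

An orbit going from $\overline B(0,r_0)$ to $\partial B(0,\rho)$ raises $f$ by at least $c(\rho-r_0)$. For small $r_0$ this exceeds the oscillation of $f$ on $\overline B(0,r_0)$, so the orbit never returns. This proves the first assertion.

The first inclusion in (4) is clear. For the second, suppose $P_f(y)$ contains a point $w\in B(0,r)$. Follow the orbit through $w$, forward or backward, to a point $w'$ on the second axis. This arc stays in $B(0,3r)$, where slopes are at most $3C_1r$. So $w'\in\sigma_{r+3C_1r^2}$. Either $w'\in P_f(y)$, or $y$ lies on the arc. This proves (4).

Let $\Phi(s,t)$ be the descent from $(0,s)$ at time $t$. Then $\Phi$ parametrizes $V_f(\sigma_r)$ injectively. Its two partial derivatives are the images of $(0,1)$ and $-\nabla f(0,s)$ under the differential of the flow. Its absolute Jacobian is therefore $J(t)\,\partial_1f(0,s)$, and (5) follows by change of variables. ∎

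**Proof of Theorem 1(b).** Let $g$ be the equal mixture of the standard Gaussians centred at $(\pm b,0)$, with $b=6/5$. Let $U$ be a large disc about $0$. We have
$$\nabla\log g(x)=(b\tanh(bx_1)-x_1,\,-x_2).$$
The critical points are a saddle at $0$ and two modes on the first axis, all nondegenerate. Moreover $\Delta g(0)=(b^2-2)g(0)<0$.

If $x$ lies strictly between the saddle and a mode, its descent converges to $0$. Thus $J(t)\to\infty$ and $u_g(x)=\infty$. By continuous dependence on the initial point and Fatou's lemma, $u_g(y)\to\infty$ as $y\to x$. Now (4) and (5) give $p(x)=\infty$. ∎

From now on, $S$ is a compact set of good points.

**Lemma 5 (descents from good points are stable).** There are $\lambda,\eta>0$ such that the following holds for $x\in S$, $|y-x|\le\eta$ and $f$ near $g$. Let $\gamma,\tau,v,J$ refer to the descent of $g$ from $x$, and $\tilde\gamma,\tilde\tau,\tilde v,\tilde J$ to the descent of $f$ from $y$. Put $a=|x-y|+\|\nabla f-\nabla g\|$.

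(i) Either $\tau,\tilde\tau\lesssim1$ and $|\tau-\tilde\tau|\lesssim a$, or $\tau=\tilde\tau=\infty$ and $\tilde\gamma$ converges to a local minimum of $f$ that does not depend on $y$.

(ii) $|\tilde\gamma-\gamma|+|\tilde\gamma'-\gamma'|\lesssim a$ wherever both curves are defined.

(iii) $\tilde v(t)\lesssim e^{-\lambda(t-s)}\tilde v(s)$ for $s\le t$, and $\tilde J(t)\lesssim e^{-\lambda t}\tilde v(t)$. In particular, these bounds hold for $v$ and $J$.

Moreover,
$$|u_f(y)-u_g(x)|\lesssim a+\int_0^{\tau\wedge\tilde\tau}e^{-\lambda t/2}\,v(t)\,\Big|\int_0^t\Delta(f-g)(\tilde\gamma(s))\,ds\Big|\,dt.\tag{6}$$

*Proof.* By compactness it suffices to treat $x$ close to one good point $x_0$. Write $H=D^2f(\tilde\gamma)$, and let $\theta,\theta^\perp$ be the unit tangent and normal of $\tilde\gamma$. Since $\tilde\gamma''=-H\tilde\gamma'$,
$$(\log\tilde v)'=-\theta\cdot H\theta,\qquad(\log(\tilde J/\tilde v))'=-\theta^\perp\cdot H\theta^\perp.\tag{7}$$
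On any fixed time interval $[0,T]$, Gronwall's inequality gives (ii). There, (7) bounds $\tilde v$ and $\tilde J$ above and below, which gives (iii).

Suppose the descent from $x_0$ reaches $\partial U$. Near $\partial U$, both descending fields have outward radial component bounded below. So a descent that comes within a small distance $\varepsilon$ of $\partial U$ reaches it in time $O(\varepsilon)$. Comparison with the descent from $x_0$ gives $\tau,\tilde\tau\lesssim1$, and then (ii) gives $|\tau-\tilde\tau|\lesssim a$.

Otherwise the descent from $x_0$ converges to a minimum. Choose a closed disc $M\subset\operatorname{int}U$ centred there on which $D^2g\succeq2\lambda I$. Choose a time $T$ at which that descent lies in $\operatorname{int}M$. For small $\eta$ we have $D^2f\succeq\lambda I$ on $M$, and $-\nabla f$ points into $M$ along $\partial M$. Hence $\gamma$ and $\tilde\gamma$ lie in $M$ at all times $t\ge T$.

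For these times (7) gives (iii), so $\tilde\gamma$ converges to the unique critical point of $f$ in $M$. Also $z=\tilde\gamma-\gamma$ satisfies $\frac12(|z|^2)'\le-\lambda|z|^2+a|z|$ and $|z'|\lesssim|z|+a$. This gives (ii).

To prove (6), use (ii) to write
$$R(t):=\log\frac{J(t)}{\tilde J(t)}=\int_0^t\Delta(f-g)(\tilde\gamma(s))\,ds+O(at).$$
For small $\eta$ we have $|R(t)|\le\lambda t/2$. Hence
$$|\tilde J-J|\le Je^{|R|}|R|\lesssim e^{-\lambda t/2}\,v\,|R|.$$
The remaining differences between the integrals $u_f(y)$ and $u_g(x)$ come from $g(\tilde\gamma)-g(\gamma)$ and $\tilde\tau-\tau$. By (i)–(iii), they contribute $O(a)$. ∎

Take $f=g$. By (i), the good points form an open set. By (iii) and (6), $u_g$ is finite and locally Lipschitz there. Lemma 4 now shows that the limit (1) exists at good points, with
$$p(x)=2\,|\nabla g(x)|\,u_g(x).\tag{8}$$
This proves the first sentence of Theorem 2.

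## 4. Two applications of Bernstein's inequality

We use Bernstein's inequality in the following form. If $|\xi|\le b$ and $\mathbb E|\xi(X_1)|\le bq$, then with probability at least $1-2e^{-L}$,
$$\Big|\int\xi\,d(\mu_n-\mu)\Big|\le2b\big(\sqrt{qL/n}+L/n\big).\tag{9}$$
"Eventually" means almost surely for all large $n$. Put $\delta=\sqrt{\log n/(nh^5)}$. The hypothesis $nh^6/\log n\to\infty$ says that $\delta=o(\sqrt h)$.

**Lemma 6.** Eventually $\hat g$ is near $g$, and
$$\|\nabla\hat g-\nabla g\|+\sup_S|u_{\hat g}-u_g|\lesssim\delta+h^2 .$$

*Proof.* **Pointwise errors.** The bias satisfies $\|k_h*g-g\|_{C^2(U)}\lesssim h^2$. To see this, split $g$ into a compactly supported $C^4$ part and a part vanishing near $U$. Taylor's formula and the evenness of $k$ handle the first part. The decay of $k$ and its derivatives handles the second.

Let $Z=\hat g-k_h*g$. For $|\alpha|=j\le2$, apply (9) to $\xi=\partial^\alpha k_h(w-\cdot)$, with $b\asymp h^{-2-j}$, $q\asymp h^2$ and $L$ a large multiple of $\log n$. These functions are Lipschitz in $w$ with a constant polynomial in $n$. A union bound over a net of polynomial size, followed by Borel–Cantelli, gives eventually
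$$\|\partial^\alpha Z\|\lesssim\delta h^{3/2-j}.$$
So $\hat g$ is near $g$, and
$$a:=\|\nabla\hat g-\nabla g\|\lesssim\delta\sqrt h+h^2\lesssim h.\tag{10}$$

**Errors along a true descent.** Let $\gamma$ be the descent of $g$ from $x\in S$. Suppose an arc $\gamma([s,t])$ has length $\ell$ and chord length $d$. Lemma 5(iii) gives $d\le\ell\lesssim v(s)$. Since $\nabla g$ is Lipschitz, $|\nabla g|\ge v(s)/2$ on a fixed fraction of the arc, and $|\nabla g|\lesssim v(s)$ on the chord. Thus
$$\ell\,v(s)\lesssim g(\gamma(s))-g(\gamma(t))\lesssim d\,v(s).$$
So $\ell\lesssim d$, and $\gamma$ has length $O(\rho)$ inside any disc of radius $\rho$.

For $|\alpha|=j\in\{2,3\}$, $|z|\le1$ and finite $t\le\tau$, consider
$$\xi(w)=v(t)\int_0^t\partial^\alpha k_h(\gamma(s)+z-w)\,ds .$$
Since $v(t)\lesssim v(s)$, the value $|\xi(w)|$ is at most a constant times the arclength integral of $|\partial^\alpha k_h(\cdot+z-w)|$ along $\gamma$. Summing over dyadic annuli gives $|\xi|\lesssim h^{-1-j}$. Fubini's theorem gives $\mathbb E|\xi(X_1)|\lesssim h^{-j}$. So (9) applies with $b\asymp h^{-1-j}$ and $q\asymp h$.

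For $t\le n$, Lemma 5(ii) shows that $\xi$ is Lipschitz in $(x,z,t)$ with a constant polynomial in $n$, so the same net argument applies. For $t>n$, the bound $|\xi|\lesssim te^{-\lambda t}h^{-5}$ suffices. Put
$$I(t,z)=\int_0^t\Delta Z(\gamma(s)+z)\,ds.$$
We conclude that eventually, uniformly in $x,z,t$,
$$|I(t,z)|+h\,|\nabla_zI(t,z)|\lesssim\delta/v(t).\tag{11}$$

**Errors along an estimated descent.** Let $\tilde\gamma$ be the descent of $\hat g$ from $x$, and put $z(t)=\tilde\gamma(t)-\gamma(t)$. The chain rule applied to $I(t,z(t))$ gives
$$\int_0^t\Delta Z(\tilde\gamma(s))\,ds=I(t,z(t))-\int_0^t\nabla_zI(s,z(s))\cdot z'(s)\,ds .$$
By Lemma 5(ii) and (10), $|z|+|z'|\lesssim h$. By (11) and $v(t)\lesssim v(s)$, the right side is $O(\delta(1+t)/v(t))$. Adding the bias gives
$$v(t)\,\Big|\int_0^t\Delta(\hat g-g)(\tilde\gamma(s))\,ds\Big|\lesssim(\delta+h^2)(1+t).$$
Insert this and (10) into (6), with $y=x$. ∎

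The sets $V_{\hat g}(\sigma_r)$ depend on the sample, so we need a bound that is uniform over a class of sets.

Fix a constant $A$. Let $\mathcal W$ consist of the Borel sets that lie between a Jordan domain and its closure, where the boundary is traced once by a loop $\Gamma:[0,4]\to U$. We require $|\Gamma'|+|\Gamma''|\le A$ on each of the four open unit intervals.

**Lemma 7.** Let $m=m_n$ be integers with $m/\log n\to\infty$ and $m^3\lesssim n$. Eventually, for all $W\in\mathcal W$,
$$|\mu_n(W)-\mu(W)|\lesssim\sqrt{\mu(W)\,m/n}+m^{-2},$$
with a constant that may also depend on $A$.

*Proof.* Round the points $\Gamma(i/m)$ to the lattice $m^{-2}\mathbb Z^2$ and interpolate linearly. This gives a closed polygon $Q$ of bounded length with $\sup|Q-\Gamma|\le Cm^{-2}$.

Within each of the four pieces, the second differences of the vertices are $O(m^{-2})$. So the first two vertices of a piece have $O(m^4)$ possible values each, and every later vertex has $O(1)$ possible values given its predecessors. Hence only $e^{O(m)}$ polygons occur.

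Let $N_Q$ be the closed $Cm^{-2}$-neighbourhood of $Q$. Then $\mu(N_Q)\lesssim m^{-2}$. Let $D_Q$ be the set of points outside $N_Q$ about which $Q$ has nonzero winding number. The linear homotopy from $\Gamma$ to $Q$ stays in $N_Q$, so
$$D_Q\subset W\subset D_Q\cup N_Q .$$
Apply (9) to the indicators of all the sets $D_Q$ and $D_Q\cup N_Q$, with $L$ a large multiple of $m$. A union bound, Borel–Cantelli and $m/n\lesssim m^{-2}$ give the claim. ∎

## 5. Proof of Theorem 2

Apply Lemma 6 to a compact neighbourhood of $S$ consisting of good points. Put $m=\lceil(n/\nu)^{1/5}\rceil$. The hypothesis $n^2\nu^3\ge1$ gives $m^3\lesssim n$. All bounds below hold eventually, uniformly in $x\in S$. At first, let $r$ be less than a small constant.

**Step 1: the mass of a tube.** Use Lemma 4 with $f=\hat g$. By Lemma 6, formula (8) and the Lipschitz continuity of $u_g$, the integrand in (5) equals $p(x)/2+O(\delta+h^2+r)$. Hence
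$$\mu(V_{\hat g}(\sigma_r))=r\,p(x)+O\big(r(\delta+h^2)+r^2\big).\tag{12}$$

**Step 2: tubes belong to $\mathcal W$.** The parametrization $\Phi$ from Lemma 4 is continuous and injective for $|s|\le r$. By Lemma 5 there are two cases.

- All descents from $\overline{\sigma_r}$ reach $\partial U$. By transversality, the exit times depend continuously on $s$.
- All these descents converge uniformly to one point. Then $\Phi$ extends continuously and injectively when a single point is added at $t=\infty$.

In both cases $\Phi$ embeds a closed topological disc. Thus $V_{\hat g}(\sigma_r)$ lies between a Jordan domain and its closure. The boundary consists of $\overline{\sigma_r}$, two descents, and either an arc of $\partial U$ or a point.

The descents satisfy $|\tilde\gamma'|+|\tilde\gamma''|\lesssim e^{-\lambda t}$. Reparametrize them over $[0,1]$, linearly in the first case and by $t=-(2/\lambda)\log w$ in the second. Their first two derivatives are then uniformly bounded. So $V_{\hat g}(\sigma_r)\in\mathcal W$ for a fixed $A$. Clearly $B(x,3r)\in\mathcal W$ as well.

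**Step 3: integration.** Combining (4), (12) and Lemma 7 gives
$$\big|\mu_n(V_{\hat g}(B(x,r)))-r\,p(x)\big|\lesssim r(\delta+h^2)+r^2+\sqrt{rm/n}+m^{-2}.\tag{13}$$
For $r$ above the small constant, (13) holds trivially, since its left side is at most $1+rp(x)\lesssim r^2$.

We have $K(d/\nu)=\int_0^\infty\mathbf 1\{d<s\nu\}\,|K'(s)|\,ds$ and $\int_0^\infty s|K'(s)|\,ds=1$. Therefore
$$\hat p(x)-p(x)=\frac1\nu\int_0^\infty\Big[\mu_n(V_{\hat g}(B(x,s\nu)))-s\nu\,p(x)\Big]\,|K'(s)|\,ds .$$
Since $\int(1+s^2)|K'(s)|\,ds<\infty$, inequality (13) yields
$$\sup_S|\hat p-p|\lesssim\delta+h^2+\nu+\sqrt{\frac m{n\nu}}+\frac1{m^2\nu}.$$
The last two terms are both $O((n^2\nu^3)^{-1/5})$. ∎

**Remark (sample splitting).** Suppose $\hat g$ is computed from an independent sample of size $n$. Then Lemma 7 and Step 2 are unnecessary. Conditionally on $\hat g$, apply (9) to the sets $V_{\hat g}(B(x,r))$, with $x$ in a $1/n$-net of $S$ and $r\in\{0,1/n,\dots,1\}$. Their $\mu$-measures are given by (4) and (12), and all other small discs are sandwiched between these discs. This gives (13) with its last two terms replaced by $\sqrt{r\log n/n}+\log n/n$. Hence (3) holds with last term $\sqrt{\log n/(n\nu)}$, under the weaker condition $n\nu\ge\log n$ in place of $n^2\nu^3\ge1$.

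## 6. Proof of Theorem 3

Let $\varphi$ be the standard Gaussian density on $\mathbb R^2$. Choose a smooth nonzero $\beta\ge0$ supported in $[2,3]$. Choose a smooth even $\chi$ supported in $[-1,1]$, with $\int\chi=0$ and $\chi(s)=-s^2/2$ near $0$. For $j\ge1$ put $\varepsilon_j=2^{-j}$, and for $\omega\in\{0,1\}^{\mathbb N}$ define
$$b_j(x)=j^{-2}\varepsilon_j^4\,\beta(x_1)\,\chi(x_2/\varepsilon_j),\qquad g_\omega=\varphi+\kappa\sum_{j\ge1}\omega_jb_j .$$

We have $\|b_j\|_{C^4}=O(j^{-2})$. So for small $\kappa>0$, every $g_\omega$ is a positive $C^4$ density equal to $\varphi$ outside $[2,3]\times[-\frac12,\frac12]$. Its only critical point is the nondegenerate mode at $0$. Thus it satisfies the assumptions of [1].

On the first axis,
$$b_j=0,\qquad\nabla b_j=0,\qquad\Delta b_j=-j^{-2}\varepsilon_j^2\,\beta(x_1).$$
So the descent $\gamma$ from $x_0$ runs along this axis to $\partial U$, and $x_0$ is good. Neither $\gamma$ nor the values of $g_\omega$ along it depend on $\omega$. In formula (8) only the Jacobian changes:
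$$J_\omega(t)=J_0(t)\exp\Big(\kappa\sum_j\omega_jj^{-2}\varepsilon_j^2\int_0^t\beta(\gamma_1(s))\,ds\Big).$$
Hence switching $\omega_j$ from $0$ to $1$ increases $p_\omega(x_0)$ by at least $2d_j$, where $d_j=c_1j^{-2}\varepsilon_j^2$ and $c_1>0$ is independent of $j$ and $\omega$.

The two densities involved in this switch have chi-squared divergence $O(j^{-4}\varepsilon_j^9)$. For samples of size $n_j=\varepsilon_j^{-9}$, the total variation distance between the two product laws therefore tends to $0$, uniformly in $\omega$.

Put
$$e_j(\omega)=\mathbb P_\omega\big(|T_{n_j}-p_\omega(x_0)|\ge d_j\big).$$
No estimate is at distance less than $d_j$ from both targets. So the values of $e_j$ before and after the switch sum to at least $1-o(1)$. For uniformly random $\omega$, the reverse Fatou lemma gives
$$\mathbb E_\omega\limsup_j e_j(\omega)\ge\limsup_j\mathbb E_\omega\, e_j(\omega)\ge\tfrac12 .$$
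Some $\omega$ therefore has $\limsup_je_j(\omega)\ge\frac12$. Finally, $d_j$ is a constant multiple of $n_j^{-2/9}(\log n_j)^{-2}$. ∎
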